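\documentclass[12pt]{article}

\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{Functions with the maximal number of bent components and chains of subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
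Let $n=2m$. We classify the quadratic functions with the maximal number of bent components that extend the vectorial bent function $xy$ on $\F_{2^m}\times\F_{2^m}$, for every $m$ and any number of outputs. The main theorem states that, for a quadratic Boolean function $h$, all functions $\Tr(\alpha xy)+h(x,y)$ with $\alpha\ne0$ are bent if and only if $h$ is built in an explicit way along a chain of subfields of $\F_{2^m}$. For prime $m$ only the known extensions $(xy,H(y))$ occur, and for every composite $m$ there are others. We then determine the best nonlinearity of a quadratic extension with $m+d$ outputs whenever $d$ is at most the odd part of $m$, and for all $d\le m$ if $n$ is a power of $2$. In particular, if $n$ is a power of $2$, there is a function with $n/2+1$ outputs for which one component is semibent and all others are bent. Its largest absolute Walsh value is $2^{n/2+1}$. This is optimal among all functions beyond the Nyberg bound with the maximal number of bent components, whereas the Maiorana-McFarland type gives at least $2^{3n/4}$.
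\end{abstract}

\section{Introduction}

Let $\V_n$ be an $n$-dimensional vector space over $\F_2$ with an inner product $\langle\,,\rangle$. The {\it Walsh transform} of $f:\V_n\to\F_2$ is
\[ \W_f(u)=\sum_{z\in\V_n}(-1)^{f(z)+\langle u,z\rangle}. \]
One calls $f$ {\it $s$-plateaued} if $\W_f$ takes its values in $\{0,\pm2^{(n+s)/2}\}$. For $s=0$ and $s=2$ one speaks of {\it bent} and {\it semibent} functions. Equivalently, $f$ is bent if the derivative $D_af(z)=f(z+a)+f(z)$ is balanced for every $a\ne0$.

A function is {\it quadratic} if its algebraic degree is at most $2$. A quadratic Boolean function $f$ is determined, up to an affine function, by the alternating bilinear form
\[ B_f(z,z')=f(z+z')+f(z)+f(z')+f(0). \]
By the {\it rank} and the {\it radical} of $f$ we mean those of $B_f$. A quadratic function of rank $n-s$ is $s$-plateaued.

The {\it components} of an {\it $(n,k)$-function} $F:\V_n\to\V_k$ are the functions $F_v=\langle v,F\rangle$, $v\ne0$. The {\it linearity} and the {\it nonlinearity} of $F$ are
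\[ \Lin_F=\max_{u,\;v\ne0}|\W_{F_v}(u)|\qquad\text{and}\qquad \NL_F=2^{n-1}-\tfrac12\Lin_F . \]
We write $\delta_F(a,b)$ for the number of solutions of $D_aF(z)=b$. The maximum $\delta_F$ of these numbers over $a\ne0$ and all $b$ is the {\it differential uniformity}.

Throughout, $n=2m$ and $q=2^m$. By Nyberg's bound \cite{nyb}, all components of an $(n,k)$-function can be bent only if $k\le m$. Pott, Pasalic, Muratovi\'c-Ribi\'c and Bajri\'c \cite{ppmb} found the largest possible number of bent components for $k=n$, and their result was carried over to all $k>m$ in \cite{zpkll}.

\begin{fact}\label{count}\cite{ppmb,zpkll}
An $(n,m+d)$-function $F$, $d\ge1$, has at most $2^{m+d}-2^d$ bent components. If equality holds, then the $v$ for which $\langle v,F\rangle$ is not bent form a subspace of dimension $d$.
\end{fact}

In the case of equality we call $F$ an {\it MNBC function}. The standard examples are of Maiorana-McFarland type.

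\begin{fact}\label{mm}\cite{zpkll}
Let $\pi$ be a permutation of $\F_q$, and let $g:\F_q\to\F_q$ and $H:\F_q\to\V_d$ be arbitrary. Then
\begin{equation}\label{MM}
F(x,y)=(x\pi(y)+g(y),\,H(y))
\end{equation}
is an MNBC function with $\delta_F=2^m$ and $\Lin_F=2^m\Lin_H\ge2^{3n/4}$.
\end{fact}

Anbar, Kalayc\i, Meidl and M\'erai \cite{akmm} proved that $\NL_F\le2^{n-1}-2^{\lfloor(n+m)/2\rfloor}$ for every plateaued MNBC function with $n$ outputs. They also analysed the MNBC functions $X^{2^r}\Tr^n_m(\Lambda(X))$ on $\F_{2^n}$, where $\Lambda\in\F_q[X]$ is a linearized permutation and $\Tr^n_m$ is the relative trace. Their Question~2 asks which vectorial bent $(n,m)$-functions have a nontrivial extension to an MNBC function, and how many extensions a given one has. Further constructions are given in \cite{bppp,xo,zpkl}. The classification results known to us concern six variables \cite{bppp}, or monomials and binomials $X^a+X^b$, see \cite{xoz} and the references there.

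We study the extension problem for the basic vectorial bent function, the product $xy$ on $V=\F_q\times\F_q$. An {\it extension of $xy$} is an MNBC function
\[ F(x,y)=(xy,\,H(x,y)),\qquad H:V\to\V_d . \]
The functions of \cite{akmm} are of this kind up to extended affine (EA) equivalence. Indeed, for $X=x+\theta y$ with $\Tr^n_m(\theta)=1$, their coordinates in the basis $1,\theta^{2^r}$ are $x^{2^r}\Lambda(y)$ and $y^{2^r}\Lambda(y)$. The same holds for all monomials and binomials in the classification of \cite{xoz}.

Let $\Tr$ be the absolute trace of $\F_q$. We call $h:V\to\F_2$ {\it admissible} if
\[ \Tr(\alpha xy)+h(x,y)\quad\text{is bent for all }\alpha\in\F_q^* . \]
If all components of $H$ are admissible, then $(xy,H)$ is an extension of $xy$. Conversely, for an extension of $xy$, the subspace in Fact~\ref{count} is a complement of $\F_q\times\{0\}$. Hence, after adding a linear function of $xy$ to $H$, all components of $H$ are admissible. We always assume this normalization. The problem is therefore to find the admissible functions.

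In Section~\ref{sec2} we attach admissible functions to every chain of subfields of $\F_q$. Our main result, Theorem~\ref{main} in Section~\ref{sec3}, is that every quadratic admissible function arises in this way. In Section~\ref{sec4} we use it to obtain sharp bounds on the nonlinearity. It turns out that for $d<m$ the linearity can be far below $2^{3n/4}$. Section~\ref{sec5} contains examples, among them MNBC functions with $\delta_F<2^m$. The construction also gives functions of higher degree, but the classification is proved only for quadratic functions.

\section{Extensions of $xy$ from chains of subfields}
\label{sec2}

Let $K$ be a finite field of characteristic $2$ with absolute trace $\Tr_K$, and let $U$ be a finite $K$-vector space. We call a quadratic function $f:U\to\F_2$ {\it $K$-quadratic} if $B_f=\Tr_K\circ\, b$ for an alternating $K$-bilinear form $b$. Equivalently, $f$ is the sum of an affine function and the trace of a quadratic form over $K$.

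This property is preserved by sums, by composition with $K$-linear maps, and by replacing $K$ with a subfield. The radical of $f$ equals the radical of $b$, so it is a $K$-subspace of even codimension over $K$. In particular, a $K$-quadratic function is affine on every one-dimensional $K$-subspace.

The next lemma is an instance of a known way of modifying bent functions by functions of suitable linear forms, see for example \cite{zpkl}. We include the short proof.

\begin{lemma}\label{step}
Let $f:U\to\F_2$ be $K$-quadratic and bent. Then $f+g\circ\ell$ is bent for every $K$-linear map $\ell:U\to K$ and every function $g:K\to\F_2$.
\end{lemma}
\begin{proof}
As $b$ is nondegenerate, $\ell=b(v,\cdot)$ for some $v\in U$. Let $a\ne0$. If $a\in Kv$, then $\ell(a)=0$ since $b$ is alternating, and $D_a(f+g\circ\ell)=D_af$ is balanced. If $a\notin Kv$, then $b(a,\cdot)$ does not vanish on $\ker\ell$. On each coset of $\ker\ell$ the function $D_af$ is then balanced, while $D_a(g\circ\ell)$ is constant.
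\end{proof}

If $g$ is quadratic over a subfield of $K$, then so is $f+g\circ\ell$, and the lemma can be applied again. Consider fields $K_0\supseteq K_1\supseteq\dots\supseteq K_t$, $t\ge0$, and a $K_0$-vector space $U$. A {\it chain function} on $U$ is a function
\begin{equation}\label{chain}
h=h_1\circ\ell_1+h_2\circ\ell_2+\dots+h_t\circ\ell_t+\text{(an affine function)},
\end{equation}
where $\ell_j:U\to K_{j-1}$ is $K_{j-1}$-linear, $h_j:K_{j-1}\to\F_2$, and $h_j$ is $K_j$-quadratic for $j<t$. The last function $h_t$ is arbitrary. If $h_j$ is $K_j$-quadratic for all $j\le t$, we speak of a {\it quadratic chain function}.

\begin{proposition}\label{suff}
If $f:U\to\F_2$ is $K_0$-quadratic and bent, and $h$ is a chain function, then $f+h$ is bent. In particular, every chain function on $V$ with $K_0=\F_q$ is admissible.
\end{proposition}
\begin{proof}
Put $f_0=f$ and $f_j=f_{j-1}+h_j\circ\ell_j$. For $j\le t$ the function $f_{j-1}$ is $K_{j-1}$-quadratic. By Lemma~\ref{step} and induction, every $f_j$ is bent. For the second statement take $f=\Tr(\alpha xy)$.
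\end{proof}

For chain functions on $V$ we always take $K_0=\F_q$. With $K_j=\F_{2^{k_j}}$ we then have
\[ \ell_j(x,y)=\Tr^m_{k_{j-1}}(a_jx+b_jy), \]
and there is no condition on $a_j,b_j\in\F_q$. Chains of subfields play a similar role in the constructions of semifields and $\Z_4$-linear codes by Kantor and Williams \cite{kw}.

\section{Classification of the quadratic extensions of $xy$}
\label{sec3}

We first express admissibility by the vanishing of Pfaffians. This is an alternating version of the use of principal minors of Dickson matrices in the theory of linear sets, see for example \cite{pepe}.

Let $\BB=(B_{ij})$ be an alternating matrix over a field of characteristic $2$, divided into $2\times2$ blocks $B_{ij}$ with $i,j$ in a finite set $\Omega$. For $I,J\subseteq\Omega$ we write $\BB[I,J]=(B_{ij})_{i\in I,j\in J}$ and $\BB[I]=\BB[I,I]$. We say that $\BB$ is {\it null} if
\[ \Pf\BB[I]=0\quad\text{for every nonempty } I\subseteq\Omega . \]
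The diagonal blocks of a null matrix are zero. We put $P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

For a vector or matrix $z$ over $\F_q$ and $i\in\Z_m$, let $z^{[i]}$ be obtained by raising all entries to the power $2^i$. The $2m$ functions $x^{2^i},y^{2^i}$ form an $\F_q$-basis of the space of additive maps $V\to\F_q$. Hence every biadditive map $B:V\times V\to\F_q$ has a unique representation
\[ B(z,z')=\sum_{i,j\in\Z_m}(z^{[i]})^TB_{ij}\,z'^{[j]},\qquad B_{ij}\in\F_q^{2\times2}. \]
By uniqueness, $B$ takes its values in $\F_2$ if and only if
\begin{equation}\label{frob}
B_{i+1,j+1}=B_{ij}^{[1]}\quad\text{for all } i,j\in\Z_m .
\end{equation}
We call $\BB=(B_{ij})$ the {\it Dickson matrix} of $B$. The Gram matrix of $B$ in an $\F_2$-basis of $V$ is $M^T\BB M$, where $M$ is the invertible matrix with a column $(e^{[i]})_{i\in\Z_m}$ for each basis vector $e$. Thus $B$ is alternating if and only if $\BB$ is alternating.

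\begin{lemma}\label{null}
A quadratic function $h:V\to\F_2$ is admissible if and only if the Dickson matrix $\BB$ of $B_h$ is null.
\end{lemma}
\begin{proof}
The Dickson matrix $\mathbf A_\alpha$ belonging to $\Tr(\alpha xy)$ is block diagonal with the blocks $\alpha^{2^i}P$. The Gram matrix $M^T\mathbf A_1M$ is a nonsingular alternating matrix over $\F_2$, so it has Pfaffian $1$. As $\Pf\mathbf A_1=1$, we get $\det M=1$. Consequently, $\Tr(\alpha xy)+h$ is bent if and only if $\Pf(\mathbf A_\alpha+\BB)=1$.

Expanding the Pfaffian as a sum over perfect matchings, we obtain
\[ \Pf(\mathbf A_\alpha+\BB)=\alpha^{q-1}+R(\alpha),\qquad
R(X)=\sum_{\emptyset\ne I\subseteq\Z_m}\Pf\BB[I]\prod_{\substack{0\le i<m\\ i\notin I}}X^{2^i}. \]
So $h$ is admissible if and only if $R$ vanishes on $\F_q^*$. Since $\deg R\le q-2$, this means that $R=0$. Different sets $I$ give different powers of $X$, and the claim follows.
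\end{proof}

The {\it cut rank} of $I\subseteq\Omega$ is $\rho(I)=\rk\BB[I,\Omega\setminus I]$. We have $\rho(I)=\rho(\Omega\setminus I)$. The standard rank inequality for submatrices \cite[Proposition 2.1.9]{mur} gives
\begin{equation}\label{submod}
\rho(I\cap J)+\rho(I\cup J)\le\rho(I)+\rho(J).
\end{equation}
The following proposition is the key step. It can be seen as a linear algebra counterpart of Yeo's theorem on edge-coloured graphs without alternating cycles \cite{yeo}. In our situation such cycles may exist, since their contributions to a Pfaffian can cancel.

\begin{proposition}\label{cut}
Let $\BB$ be a null matrix over a field $E$ of characteristic $2$, with $|\Omega|\ge2$. Then $\rho(I)\le1$ for some nonempty proper subset $I$ of $\Omega$.
\end{proposition}
\begin{proof}
We use induction on $|\Omega|$, for all fields simultaneously. If $\Omega=\{0,1\}$, then $0=\Pf\BB=\det B_{01}$, and we are done.

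Let $|\Omega|\ge3$, fix an index $0\in\Omega$, and put $\Omega'=\Omega\setminus\{0\}$. Let $\xi,\eta$ be the two columns of $\BB[\Omega',\{0\}]$. For an indeterminate $X$, consider the alternating matrix
\[ \mathbf C=\BB[\Omega']+X(\xi\eta^T+\eta\xi^T) \]
over $E(X)$. Let $\emptyset\ne I\subseteq\Omega'$, and replace the zero block $B_{00}$ of $\BB[I\cup\{0\}]$ by $X^{-1}P$. The resulting matrix has Pfaffian $X^{-1}\Pf\BB[I]+\Pf\BB[I\cup\{0\}]=0$. The Schur complement of the block $X^{-1}P$ is $\mathbf C[I]$, so $\mathbf C[I]$ is singular. Hence $\mathbf C$ is null.

By induction, there is a partition of $\Omega'$ into nonempty sets $I,J$ such that
\[ \mathbf C[I,J]=\BB[I,J]+XD,\qquad D=\BB[I,\{0\}]\,P\,\BB[\{0\},J], \]
has rank at most $1$. All its $2\times2$ minors vanish as polynomials in $X$, so $\BB[I,J]$ and $D$ have rank at most $1$. In particular, $\BB[I,\{0\}]$ and $\BB[\{0\},J]$ cannot both have rank $2$. Interchanging $I$ and $J$ if necessary, we assume that $\BB[I,\{0\}]$ has rank at most $1$.

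Write $\xi_I,\xi_J,\eta_I,\eta_J$ for the parts of $\xi$ and $\eta$ that belong to $I$ and $J$. A change of basis of determinant $1$ in the block $0$ affects neither the Pfaffians, nor the cut ranks, nor $D$. We may therefore assume that $\eta_I=0$, so that $D=\xi_I\eta_J^T$.

If $\xi_I=0$, then $\rho(I)=\rk\BB[I,J]\le1$. If $\eta_J=0$, then $\eta=0$ and $\rho(\{0\})\le1$. Otherwise $D$ has rank $1$. The sum of two matrices of rank $1$ has rank $2$ unless they have the same column space or the same row space. Hence there is a vector $w$, possibly zero, with
\[ \BB[I,J]=\xi_Iw^T\qquad\text{or}\qquad\BB[I,J]=w\,\eta_J^T . \]

In the first case all columns of $\BB[I,\Omega\setminus I]$ are multiples of $\xi_I$, and $\rho(I)=1$.

In the second case we apply the induction hypothesis to the null matrix $\BB[J\cup\{0\}]$. Taking the side of the resulting cut that does not contain $0$, we get a nonempty set $I'\subseteq J$ with
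\[ \rk\BB[(J\cup\{0\})\setminus I',\,I']\le1 . \]
Every row of $\BB[I,J]$ is a multiple of the row $\eta_J^T$ of $\BB[\{0\},J]$. Adjoining the rows of $\BB[I,I']$ therefore does not increase this rank, and $\rho(I')\le1$.
\end{proof}

For a Dickson matrix, the symmetry \eqref{frob} turns such a cut into a subfield. We use the argument with minimal sets that is familiar from the connectivity of Cayley graphs. For a divisor $k$ of $m$, let $\Gamma_k$ be the subgroup of $\Z_m$ generated by $k$. We say that $\BB$ is {\it supported on} $\Gamma_k$ if $B_{ij}=0$ whenever $j-i\notin\Gamma_k$.

\begin{lemma}\label{atom}
Let $\BB\ne0$ be a null matrix satisfying \eqref{frob}, and let $\Gamma$ be the smallest subgroup of $\Z_m$ on which it is supported. Then $\BB[\Gamma_k,\Z_m\setminus\Gamma_k]$ has rank $1$ for some proper subgroup $\Gamma_k$ of $\Gamma$.
\end{lemma}
\begin{proof}
As the diagonal blocks vanish, $|\Gamma|\ge2$. Let $\rho$ be the cut rank of the null matrix $\BB[\Gamma]$. By \eqref{frob}, $\rho$ is invariant under translations of $\Gamma$. A set of cut rank $0$ is closed under addition of every $i$ with $B_{0i}\ne0$, and these elements generate $\Gamma$. Hence $\rho\ge1$ on all nonempty proper subsets of $\Gamma$.

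By Proposition~\ref{cut} there is a set $I\subset\Gamma$ with $\rho(I)=1$. Choose one of smallest size, with $0\in I$. Then $|I|\le|\Gamma|/2$, since the complement has the same cut rank. For $i\in I$, the sets $I$ and $I+i$ intersect, so their union is a proper subset of $\Gamma$. Now \eqref{submod} gives $\rho(I\cap(I+i))=1$, and minimality gives $I+i=I$. Thus $I$ is a proper subgroup $\Gamma_k$ of $\Gamma$. Finally, $\BB[\Gamma_k,\Z_m\setminus\Gamma]=0$, which gives the claim.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
A quadratic function $h:\F_q\times\F_q\to\F_2$ is admissible if and only if it is a quadratic chain function. Consequently, the quadratic extensions of $xy$ are exactly the functions $(xy,H)$ for which every component of $H$ is a quadratic chain function.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{suff}. For the other we start with an observation. Suppose that the Dickson matrix of an alternating form $B:V\times V\to\F_2$ is supported on $\Gamma_k$, and let $K=\F_{2^k}$. Then
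\[ b(z,z')=\sum_{i,j\in\Gamma_k}(z^{[i]})^TB_{ij}\,z'^{[j]} \]
is alternating and $K$-bilinear. By \eqref{frob} it takes its values in $K$, and $B=\Tr_K\circ\, b$. So $B$ belongs to a $K$-quadratic function.

Let $h$ be quadratic and admissible, and let $\BB$ be the Dickson matrix of $B=B_h$. It is null by Lemma~\ref{null}. Let $\Gamma_{k'}$ be the smallest subgroup on which it is supported, and put $K'=\F_{2^{k'}}$. We show by induction on $|\Gamma_{k'}|$ that $h$ is a quadratic chain function whose last field is $K'$. If $B=0$, then $h$ is affine and $K'=\F_q$, and we take $t=0$.

Let $B\ne0$. Take $\Gamma_k\subsetneq\Gamma_{k'}$ from Lemma~\ref{atom}, and put $K=\F_{2^k}\supsetneq K'$. Write $\BB=\BB'+\BB''$, where $\BB'$ consists of the blocks $B_{ij}$ with $j-i\in\Gamma_k$, and $\BB''$ of the remaining blocks. Both matrices are alternating and satisfy \eqref{frob}. Hence they define alternating forms $B',B''$ with values in $\F_2$. We treat them in turn.

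The Pfaffian of $\BB'[I]$ is the product of the Pfaffians of the matrices $\BB[I\cap C]$, where $C$ runs through the cosets of $\Gamma_k$ that meet $I$. Thus $\BB'$ is null. By Lemma~\ref{null} and the induction hypothesis, $B'=B_{h'}$ for a quadratic chain function $h'$ whose last field $K_t$ contains $K$.

For $B''$ we put
\[ \varphi(z,z')=\sum_{i\in\Gamma_k,\;j\notin\Gamma_k}(z^{[i]})^TB_{ij}\,z'^{[j]} . \]
This map is $K$-linear in $z$. By \eqref{frob} it takes its values in $K$, and $B''=\Tr_K\circ\,\varphi$. Its coefficient matrix has rank $1$, so $\varphi(z,z')=\lambda(z)\mu(z')$ with nonzero additive maps $\lambda,\mu:V\to\F_q$. Choose $z_0$ with $\mu(z_0)\ne0$, and set $\ell(z)=\varphi(z,z_0)$. Then $\ell:V\to K$ is a nonzero $K$-linear map. Its kernel is $\ker\lambda$, which lies in the radical of $B''$. For $v\in V$ with $\ell(v)=1$ we get
\[ B''(z,z')=B''(\ell(z)v,\ell(z')v). \]

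Since $\BB''$ is supported on $\Gamma_{k'}$, the observation above shows that $B''=B_{h''}$ for a $K'$-quadratic function $h''$. The function $g:K\to\F_2$, $g(\tau)=h''(\tau v)$, is $K'$-quadratic, and $B''=B_{g\circ\ell}$. Hence $h=h'+g\circ\ell$ up to an affine function. We extend the chain of $h'$ by $K_{t+1}=K$ with $h_{t+1}=0$, and by $K_{t+2}=K'$ with $h_{t+2}=g$ and $\ell_{t+2}=\ell$. This completes the induction.
\end{proof}

\begin{corollary}\label{prime}
If $m$ is prime, then every quadratic extension of $xy$ is EA-equivalent to a function $(xy,H(y))$.
\end{corollary}
\begin{proof}
The only subfields are $\F_q$ and $\F_2$. By Theorem~\ref{main}, every component of $H$ is, up to an affine function, a function of one $\F_q$-linear form. In particular, its radical contains a one-dimensional $\F_q$-subspace.

Suppose that two non-affine components belong to independent forms $\ell,\ell'$. In the coordinates $\ell,\ell'$, the radical of their sum is a product of two proper subsets of $\F_q$. Such a product contains no one-dimensional $\F_q$-subspace, a contradiction. So one form serves for all components. An $\F_q$-linear substitution turns this form into $y$. It turns $xy$ into a nonzero multiple of $xy$ plus an additive function.
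\end{proof}

\section{Best nonlinearity for extensions of $xy$}
\label{sec4}

We begin with a bound for all MNBC functions. For $d=m$ the divisibility in its proof is also shown in \cite[Lemma 2.2]{xoz}.

\begin{lemma}\label{div}
Every MNBC function $F$ satisfies $\Lin_F\ge2^{m+1}$.
\end{lemma}
\begin{proof}
Let $F_v$ be a non-bent component. By Fact~\ref{count} there is an $(m+1)$-dimensional space $T\ni v$ such that $F_w$ is bent for all $w\in T\setminus\{0,v\}$. For every $u$, the sum $\sum_{w\in T}\W_{\langle w,F\rangle}(u)$ is divisible by $|T|=2^{m+1}$. The term for $w=0$ is $0$ or $2^n$, and the bent components contribute an even number of terms $\pm2^m$. Hence $2^{m+1}$ divides $\W_{F_v}(u)$ for all $u$, and not all these values are zero.
\end{proof}

Towers of quadratic field extensions give functions with small linearity. For $e=0$ the next theorem gives functions of the form \eqref{MM}. In general it keeps the formula for the linearity in Fact~\ref{mm}, but replaces the $(m,d)$-function by a function in only $m/2^e$ variables.

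\begin{theorem}\label{tower}
Let $m=2^ek$ and $1\le d\le k$. For every $(k,d)$-function $g$ there is an extension $F$ of $xy$ with $m+d$ outputs and
\[ \Lin_F=2^m\Lin_g . \]
If $g$ is quadratic, then so is $F$.
\end{theorem}
\begin{proof}
Let $K_j$ be the subfield of degree $m/2^j$ over $\F_2$, for $0\le j\le e$. Put $V_0=V$. For $j=1,\dots,e+1$, choose a $K_{j-1}$-linear map $\ell_j:V\to K_{j-1}$ that is nonzero on $V_{j-1}$, and put $V_j=V_{j-1}\cap\ker\ell_j$. This is possible because, inductively, $V_{j-1}$ is a two-dimensional $K_{j-1}$-space. The map
\[ (\ell_1,\dots,\ell_{e+1}):V\to K_0\times\dots\times K_e \]
has the kernel $V_{e+1}$ of size $2^k$. Comparing sizes, we see that it is onto.

For $1\le j\le e$ let $N_j:K_{j-1}\to K_j$ be the norm, which is a nondegenerate quadratic form over $K_j$. Since $d\le k$, there is a surjective linear map $\pi_j:K_j\to\V_d$. Every component of $\pi_j\circ N_j$ is bent and $K_j$-quadratic. We regard $g$ as a function on $K_e$ and define
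\[ H=\sum_{j=1}^e\pi_j\circ N_j\circ\ell_j+g\circ\ell_{e+1}. \]
All components of $H$ are chain functions. By Proposition~\ref{suff}, $F=(xy,H)$ is an extension of $xy$.

In suitable coordinates, the component $H_v$ is the direct sum of a bent function in $2m-2k$ variables, of $g_v$, and of the zero function in $k$ variables. Its linearity is $2^{m-k}\cdot\Lin_{g_v}\cdot2^k$. The other components of $F$ are bent.
\end{proof}

With Theorem~\ref{main} we can show that this construction is optimal in the following cases.

\begin{theorem}\label{best}
Let $m_0$ be the largest odd divisor of $m$. Let $\NL(n,d)$ be the largest nonlinearity of a quadratic extension of $xy$ with $m+d$ outputs.
\begin{itemize}
\item[(i)] For every $d\ge1$ we have
\[ \NL(n,d)\le2^{n-1}-2^{\frac{n+m_0-1}{2}}, \]
and equality holds if $d\le m_0$.
\item[(ii)] Let $m$ be a power of $2$, let $2\le d\le m$, and let $k$ be the power of $2$ with $k/2<d\le k$. Then
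\[ \NL(n,d)=2^{n-1}-2^{\frac{n+k}{2}}. \]
\end{itemize}
\end{theorem}
\begin{proof}
The Gold function $\tau^3$ on $\F_{2^k}$ has linearity $2^{(k+1)/2}$ for odd $k$, and $2^{k/2+1}$ for even $k$. Taking $d$ of its coordinates for $g$ in Theorem~\ref{tower}, with $k=m_0$ in (i), we obtain the lower bounds.

For the upper bounds, let $h$ be a component of $H$. By Theorem~\ref{main} it has the form \eqref{chain}, where every $h_j$ is $K_j$-quadratic and $K_j=\F_{2^{k_j}}$. Terms with $K_j=K_{j-1}$ are affine, and zero terms may be appended. So we may assume that $m=k_0>k_1>\dots>k_t=1$. We may also assume that $h_j=0$ whenever $\ell_j=0$. We have
\begin{equation}\label{rank}
\rk h\le\sum_{j=1}^t\rk h_j,\qquad
\rk h_j\le\begin{cases}k_{j-1}&\text{if }k_{j-1}/k_j\text{ is even},\\ k_{j-1}-k_j&\text{if }k_{j-1}/k_j\text{ is odd}.\end{cases}
\end{equation}

(i) Let $o_j$ be the largest odd divisor of $k_j$. We claim that
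\begin{equation}\label{tele}
\rk h_j\le2(k_{j-1}-k_j)-(o_{j-1}-o_j).
\end{equation}
Put $r=k_{j-1}/k_j$ and $r_0=o_{j-1}/o_j$. If $r$ is odd, then $r=r_0$ and
\[ k_{j-1}-k_j=k_j(r_0-1)\ge o_{j-1}-o_j. \]
If $r$ is even, then $r\ge2r_0$ and
\[ k_{j-1}-2k_j\ge 2k_j(r_0-1)\ge o_{j-1}-o_j. \]
In both cases \eqref{tele} follows from \eqref{rank}. Summing over $j$ gives $\rk h\le2m-m_0-1$. Hence $h$ is $s$-plateaued with $s\ge m_0+1$.

(ii) It suffices to find a component of $H$ of rank at most $2m-k-2$. Ranks are even, so suppose to the contrary that every component $h$ has rank at least $2m-k$.

The numbers $k_0,\dots,k_{t-1}$ are distinct members of $\{2,4,\dots,m\}$, and this set has sum $2m-2$. By \eqref{rank}, one of them must be $k$, say $k=k_{i-1}$. The terms with $j<i$ contribute at most $2m-2k$ to the rank, and those with $j>i$ at most $2k_i-2$. If $h_i$ were not bent, its radical would have dimension at least $2$ over $K_i$, as $k/k_i$ is even. This would give
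\[ \rk h\le(2m-2k)+(k-2k_i)+(2k_i-2)<2m-k . \]
So $h_i$ is bent, and $\ell_i$ is a nonzero linear form over $K=\F_{2^k}$.

In this way each of the $2^d-1<2^k$ components of $H$ gives a subspace $\ker\ell_i$ of size $|V|/2^k$. Choose $v\in V$ outside all these subspaces. For a component $h$, consider the function $\tau\mapsto h(\tau v)$ on $K$. The terms with $j<i$ are $K$-quadratic, hence affine in $\tau$. The term $h_i(\tau\ell_i(v))$ is bent and $K_i$-quadratic. The terms with $j>i$ form a chain function on the $K_i$-space $K$. By Proposition~\ref{suff}, $\tau\mapsto h(\tau v)$ is bent.

Thus all components of the $(k,d)$-function $\tau\mapsto H(\tau v)$ are bent. As $d>k/2$, this contradicts Nyberg's bound.
\end{proof}

For odd $m$, and for $m$ a power of $2$, Theorem~\ref{best} covers all $d\le m$. At $d=m$ its values agree with the bound of \cite{akmm}. At the other end we obtain functions that are optimal without any restriction on the degree or on the bent components.

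\begin{corollary}\label{semi}
If $n$ is a power of $2$, then there is a quadratic $(n,n/2+1)$-function for which one component is semibent and all others are bent. Its nonlinearity $2^{n-1}-2^{n/2}$ is the largest possible for an MNBC function in $n$ variables. If $n$ is not a power of $2$, then no quadratic extension of $xy$ has a semibent component.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{tower} with $k=d=1$ and $g=0$, and use Lemma~\ref{div}. The last statement follows from the bound $s\ge m_0+1$ in the proof of Theorem~\ref{best}(i).
\end{proof}

\begin{remark}
Beierle and K\"olsch \cite[Lemma 3.4]{bk} strengthened Nyberg's bound by showing that every $(n,m+1)$-function satisfies
\[ \sum_{v\ne0}\Big(\sum_u\W_{F_v}(u)^4-2^{3n}\Big)\ge2^{3n}. \]
For the functions in Corollary~\ref{semi} the left side is $3\cdot2^{3n}$. Their inequality is therefore sharp up to a factor $3$ for infinitely many $n$.
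\end{remark}

\section{Examples and remarks}
\label{sec5}

Let $F=(G,H)$, where $G$ has $m$ outputs and all components that involve $G$ are bent. Since these components have balanced derivatives, orthogonality of characters gives
\begin{equation}\label{ddt}
\delta_F(a,(c,b))=2^{-m}\delta_H(a,b)\qquad\text{for }a\ne0 .
\end{equation}
So the value $2^m$ occurs for $a$ exactly when $D_aH$ is constant, and then it occurs $2^m$ times. For a function \eqref{MM} this happens for at least $2^m-1$ elements $a\ne0$. Recall that the multiset of the values $\delta_F(a,b)$ is invariant under CCZ-equivalence.

\begin{example}
On $\F_{16}\times\F_{16}$ consider
\[ F(x,y)=\big(xy,\;x^5+x^{10}+(y+y^4)^3\big). \]
The second coordinate is a chain function for $\F_{16}\supset\F_4\supset\F_2$, of rank $4+2$. Hence this $(8,5)$-function has $30$ bent components and one semibent component. Its nonlinearity is $112$, whereas a function \eqref{MM} in eight variables has nonlinearity at most $96$.
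\end{example}

\begin{example}
Let $k$ divide $m$, $1<k<m$, and let $g:\F_{2^k}\to\F_q$ be any non-affine function. By Proposition~\ref{suff},
\[ F(x,y)=\big(xy,\;y^{2^k+1}+g(\Tr^m_k(x))\big) \]
is an $(n,n)$-function with $2^n-2^m$ bent components. The second coordinate has constant derivatives only in the directions of a proper subspace of $\F_q\times\{0\}$. By \eqref{ddt}, $F$ is not CCZ-equivalent to any function \eqref{MM}, and in particular to none of the functions $X^{2^r}\Tr^n_m(\Lambda(X))$. Taking $g$ quadratic, we see that Corollary~\ref{prime} fails for every composite $m$.

If $k=2$ and $m\equiv2\bmod4$, then all components of $y^5$ are $2$-plateaued. Hence $\Lin_F\le2^{3m/2+1}$, and $F$ attains the nonlinearity bound of \cite{akmm}.
\end{example}

The chain and the linear forms in Theorem~\ref{main} may depend on the component. This can be used to lower the differential uniformity.

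\begin{example}
Let $4\mid m$ and $K=\F_{2^{m/2}}$. Let $y_1,y_2$ be the coordinates of $y$ in a basis of $\F_q$ over $K$, let $g$ be a bent function on $K$, and put $f(x)=\Tr_K(x^{2^{m/2}+1})$. The three components of
\[ H(x,y)=\big(f(x)+g(y_1),\;f(x)+g(y_2)\big) \]
are chain functions, the third because it depends only on $y$. So $F=(xy,H)$ is an MNBC function. For every $a\ne0$ one coordinate of $D_aH$ is balanced, and for $a\in\F_q\times\{0\}$ the two coordinates coincide. By \eqref{ddt} we get $\delta_F=2^{m-1}$, in contrast to Fact~\ref{mm}. Appending zero coordinates gives an $(n,n)$-function with the same two properties.
\end{example}

We close with three problems that are not settled here.\\[.3em]
{\it Question 1:} Is every admissible function, of any degree, a chain function?\\[.3em]
{\it Question 2:} What is $\NL(n,d)$ for $m_0<d<m$ if $m$ is not a power of $2$?\\[.3em]
{\it Question 3:} Do functions as in Corollary~\ref{semi} exist for infinitely many $n$ that are not powers of $2$? They cannot be quadratic extensions of $xy$.\\[.3em]
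The best nonlinearity of an arbitrary, possibly non-plateaued, MNBC function with $n$ outputs \cite[Question 5]{ppmb} is also not determined by our results.

\end{document}
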